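# The provability logics of the derived topologies on the ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming V = L, we determine the polymodal logic of every ordinal under every family of its finite or transfinite derived topologies. It is Japaridze's logic GLP extended by variable-free axioms. In particular, in L, GLP is complete for (Ω; τ₀, τ₁, …) if and only if for every n there is a Π¹ₙ-indescribable cardinal below Ω. For the topologies of limit index the classification holds in ZFC, so large cardinals imply completeness outright. We also find the exact consistency strength of the completeness of GL for the Mahlo topology.

## 1. Introduction

Let $\tau_0$ be the order topology on the ordinals, and let $d_\xi A$ be the set of $\tau_\xi$-limit points of $A$. The topology $\tau_{\xi+1}$ is generated by $\tau_\xi$ and all sets $d_\xi A$. For limit $\lambda$, the topology $\tau_\lambda$ is generated by $\bigcup_{\xi<\lambda}\tau_\xi$. Thus $\tau_1$ is the club topology and $\tau_2$ is the Mahlo topology. Put $D^n_\xi=d_\xi^n(\mathrm{On})$.

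For a nonempty set $I$ of ordinals, $\mathbf{GLP}_I$ is the normal modal logic with modalities $[\xi]$, for $\xi\in I$, and axioms
$$[\xi]([\xi]\varphi\to\varphi)\to[\xi]\varphi,\qquad [\xi]\varphi\to[\eta]\varphi,\qquad \langle\xi\rangle\varphi\to[\eta]\langle\xi\rangle\varphi\qquad(\xi<\eta).$$
So $\mathbf{GLP}=\mathbf{GLP}_\omega$, and $\mathbf{GLP}_{\{\xi\}}$ is the Gödel–Löb logic $\mathbf{GL}$. Interpret $\langle\xi\rangle$ as $d_\xi$, and let $\mathrm{Log}_I(\Omega)$ be the set of formulas true at every $\alpha<\Omega$ under every valuation. Soundness, $\mathbf{GLP}_I\subseteq\mathrm{Log}_I(\Omega)$, is standard [BG2].

### Previous results

Abashidze [Ab] and Blass [Bl] proved that $\mathbf{GL}$ is complete for $\tau_0$. Blass proved completeness for $\tau_1$ from square principles, and showed that it can fail, relative to a Mahlo cardinal. Beklemishev [Be1] proved that $\mathrm{Log}_{\{0,1\}}(\Omega)=\mathbf{GLP}_{\{0,1\}}$ in $L$ for $\Omega\ge\aleph_\omega$.

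Beklemishev and Gabelaia [BG1] proved $\mathbf{GLP}$ complete for other, specially constructed topologies, and Aguilera [Ag] treated transfinite index sets in that setting. Whether $\mathbf{GLP}$ can be complete for the topologies $\tau_n$ is asked in [BG2, §12.2].

The strongest result I have seen beyond $\tau_1$ is due to Golshani [Go]. From GCH and a coherent sequence of measures with $o(\kappa)\ge\kappa$, he obtains a forcing extension in which $\mathrm{Log}_I(\kappa)=\mathbf{GLP}_I$ for $I=\{n\}$ and $I=\{2n,2n+1\}$, for all $n<\omega$. That preprint is also listed under a title which suggests a version treating more of $\mathbf{GLP}$. I have not seen such a version, so I claim no priority for the bare consistency of the completeness of $\mathbf{GLP}$.

### New results

A *rank formula* is a formula built from $\top$ using only $\wedge$ and the diamonds $\langle\xi\rangle$, $\xi\in I$. Its truth does not depend on the valuation.

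**Theorem A.** *Let $\Omega>0$ be an ordinal and $I$ a nonempty set of ordinals. Assume either that $V=L$, or that $I$ contains no successor ordinal. Then $\varphi\in\mathrm{Log}_I(\Omega)$ if and only if*
$$\mathbf{GLP}_I\vdash(\neg\rho_1\wedge\dots\wedge\neg\rho_k)\to\varphi$$
*for some $k\geq 0$ and rank formulas $\rho_1,\dots,\rho_k$ that are false at all points of $\Omega$. In particular,*
$$\mathrm{Log}_I(\Omega)=\mathbf{GLP}_I\iff D^n_\xi\cap\Omega\ne\emptyset\ \text{ for all }\xi\in I\text{ and }n<\omega .$$

**Corollary B** ($V=L$). *For every limit ordinal $\Lambda$ and every $\Omega>0$, the following are equivalent.*

1. $\mathrm{Log}_\Lambda(\Omega)=\mathbf{GLP}_\Lambda$.
2. *$\mathbf{GL}$ is complete for $(\Omega,\tau_\xi)$ for every $\xi<\Lambda$.*
3. *No $\tau_\xi$ with $\xi<\Lambda$ is discrete on $\Omega$.*
4. *Whenever $0<\xi<\Lambda$, there is a $\Pi^1_\xi$-indescribable $\kappa$ with $\xi<\kappa<\Omega$.*

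Take $\Lambda=\omega$. In $L$, the least ordinal for which $\mathbf{GLP}$ is complete is then the supremum of the least $\Pi^1_n$-indescribable cardinals, if these exist. Since $\Pi^1_n$-indescribability relativizes to $L$ [Ka, §6], this gives a model of Golshani's conclusions, for all modalities at once, from a hypothesis far below one measurable cardinal. The model is $L$ rather than a forcing extension, and in $L$ the hypothesis is also necessary.

**Corollary C** (ZFC). *Let $\kappa$ be measurable, and let $I$ consist of $0$ and all limit ordinals below $\kappa$. Then $\mathrm{Log}_I(\kappa)=\mathbf{GLP}_I$. Also, if $\lambda<\kappa$ is a limit ordinal and $\kappa$ is merely $\Pi^1_\lambda$-indescribable, then $\mathbf{GL}$ is complete for $(\kappa,\tau_\lambda)$.*

Let $W_0$ be the class of regular uncountable cardinals. Let $W_{n+1}$ be the class of $\kappa\in W_0$ such that $W_n\cap\kappa$ is $\Pi^1_1$-indescribable in $\kappa$. So $W_1$ is the class of weakly compact cardinals.

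**Theorem D.** *The following statements are equiconsistent over ZFC. In fact, each implies that all three hold in $L$.*

1. *$\mathbf{GL}$ is complete for $(\Omega,\tau_2)$ for some $\Omega$.*
2. *$\mathrm{Log}_{\{0,1,2\}}(\Omega)=\mathbf{GLP}_{\{0,1,2\}}$ for some $\Omega$.*
3. *$W_n\neq\emptyset$ for every $n<\omega$.*

I do not determine the exact consistency strength at levels $n\ge3$. The downward absoluteness theorem of Brickhill and Welch [BW] for those levels needs additional normality assumptions.

### Method

We transplant Solovay's proof of arithmetical completeness [So], in the polymodal form due to Japaridze, Ignatiev and Beklemishev (see [Be2]). Recursion on the ordinals replaces the fixed point lemma. What the construction needs is a way to say that one set is seen to be small before another. We call this a *norm*, by analogy with descriptive set theory.

Section 3 derives the classification from the existence of norms. Sections 4–6 construct the norms, using hull arguments modelled on Jensen's proofs of diamond and square. Section 7 proves Theorem A and its corollaries. Section 8 adapts an argument of Magidor [Ma] to prove Theorem D.

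## 2. Preliminaries

Limit ordinals are nonzero. If $U$ is $\tau_\xi$-open, then $U\cap d_\eta A=U\cap d_\eta(A\cap U)$ for all $\eta\ge\xi$. Hence the later topologies on $U$ arise from $\tau_\xi{\restriction}U$ by the same recursion. In particular, whether $\alpha\in d_\xi A$ depends only on $A\cap\alpha$. We may therefore read $\mathrm{On}$ as any sufficiently large ordinal.

Call $A$ *$\xi$-positive at $\alpha$* if $\alpha\in d_\xi A$, and *$\xi$-null at $\alpha$* otherwise. The null sets form an ideal, which is improper exactly when $\alpha$ is $\tau_\xi$-isolated. A property holds for *$\xi$-almost all $\beta<\alpha$* if the set of exceptions is $\xi$-null at $\alpha$.

We use the following standard facts freely [Ba, BG2].

- The set $d_\xi A$ is $\tau_\xi$-closed and $\tau_{\xi+1}$-open. Hence each $\tau_\xi$ has a base of clopen sets.
- We have $d_\eta A\subseteq d_\xi A$ for $\xi\le\eta$, and $d_\lambda A=\bigcap_{\xi<\lambda}d_\xi A$ for limit $\lambda$.
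- $A$ is $0$-positive at $\alpha$ iff $\alpha$ is a limit and $A\cap\alpha$ is unbounded in $\alpha$. It is $1$-positive iff $\operatorname{cf}\alpha>\omega$ and $A\cap\alpha$ is stationary in $\alpha$.

A *tuple on $\alpha$* is a nonempty finite sequence of subsets of $\alpha$. A *$\xi$-witness for $A$ at $\alpha$* is a tuple $(S_1,\dots,S_m)$ on $\alpha$ whose entries are $\xi$-positive at $\alpha$ and satisfy
$$A\cap\alpha\cap d_\xi S_1\cap\dots\cap d_\xi S_m=\emptyset .$$

The next two lemmas are known (compare [Ba, BW]).

**Lemma 2.1.** *Let $\alpha\in D^1_\xi$. Then $A$ is $(\xi+1)$-null at $\alpha$ iff it has a $\xi$-witness at $\alpha$.*

*Proof.* A witness gives a $\tau_{\xi+1}$-neighbourhood of $\alpha$ missing $A\cap\alpha$. Conversely, any such neighbourhood contains one of the form $U\cap\bigcap_{i<m}d_\xi S_i$ with $U$ clopen in $\tau_\xi$. Since $\alpha\in d_\xi U\subseteq U$, the sets $U\cap\alpha$ and $S_i\cap\alpha$ form a witness. ∎

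**Lemma 2.2.** *Let $C$ be closed and unbounded in a limit ordinal $\alpha$, and let $e:\delta+1\to C\cup\{\alpha\}$ be the increasing enumeration. For $\xi\ge1$ and limit $i\le\delta$,*
$$e(i)\in d_\xi A\iff i\in d_\xi(e^{-1}A),\qquad e(i)\in D^n_\xi\iff i\in D^n_\xi .$$
*So for $n,\xi\ge1$, the least element of $D^n_\xi$, if there is one, is regular and uncountable.*

*Proof.* The map $e$ is a $\tau_1$-homeomorphism between the $\tau_1$-open sets $d_0(\delta)$ and $d_0C$, since it preserves stationarity in both directions. By the first paragraph of this section, it is a $\tau_\xi$-homeomorphism between these open sets for every $\xi\ge1$. For the last assertion, take $C$ of order type $\operatorname{cf}\alpha$. ∎

The following result is needed only to express our conclusions in terms of indescribability. For infinite $\xi$, indescribability is meant in the sense of [Ba].

**Fact 2.3** ([Ba], extending [Je, BMS]; see [BC, Proposition 2.9 and Theorem 2.10]). *Let $\kappa$ be regular and uncountable, $0<\xi<\kappa$, and $S\subseteq\kappa$. If $S$ is $\Pi^1_\xi$-indescribable in $\kappa$, then $\kappa\in d_{\xi+1}S$. If $V=L$, the converse holds.*

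## 3. Norms and the Solovay construction

**Definition 3.1.** A *$\xi$-norm* assigns to each ordinal $\alpha$ a linear order with a largest element $\infty$, and to each $A\subseteq\alpha$ an element $\|A\|_\alpha$ of that order. For arbitrary $A$, write $\|A\|_\alpha=\|A\cap\alpha\|_\alpha$. We require:

- **(N1)** $\|A\|_\alpha=\infty$ iff $A$ is $\xi$-positive at $\alpha$.
- **(N2)** Suppose $\|A\|_\alpha<\infty$. If $\|A\|_\alpha<\|B\|_\alpha$, then $\|A\|_\beta<\|B\|_\beta$ for $\xi$-almost all $\beta<\alpha$. If $\|A\|_\alpha=\|B\|_\alpha$, then $\|A\|_\beta=\|B\|_\beta$ for $\xi$-almost all $\beta<\alpha$.

Condition (N2) is vacuous when $\alpha$ is $\tau_\xi$-isolated.

**Theorem 3.2** (ZFC). *Suppose there is a $\xi$-norm $\|\cdot\|^\xi$ for every $\xi\in I$. Let $\Gamma$ be a maximal $\mathbf{GLP}_I$-consistent set and let $\varphi\in\Gamma$. Then there is a rank formula $\rho\in\Gamma$ such that, if $\rho$ is true at an ordinal $\alpha^*$, then $\varphi$ is true at some $\alpha_0\le\alpha^*$ under some valuation.*

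*Proof.* Take the boxes as primitive, and let $\Sigma$ be the set of subformulas of $\varphi$. For maximal consistent sets, write $\Delta R_\eta\Delta'$ if $\psi\in\Delta'$ whenever $[\eta]\psi\in\Delta$. The axioms, together with the theorem $[\xi]\psi\to[\xi][\xi]\psi$, give the following.

- **(M1)** If $[\xi]\psi\notin\Delta$, there is $\Delta'$ with $\Delta R_\xi\Delta'$, $\psi\notin\Delta'$ and $[\xi]\psi\in\Delta'$.
- **(M2)** If $\Delta R_\eta\Delta'$, $\xi\le\eta$ and $[\xi]\psi\in\Delta$, then $\psi\in\Delta'$ and $[\xi]\psi\in\Delta'$.
- **(M3)** If $\Delta R_\eta\Delta'$, $\xi<\eta$ and $[\xi]\psi\notin\Delta$, then $[\xi]\psi\notin\Delta'$.

**The tree.** We build a tree $T$ in which each node $t$ has a maximal consistent set $\Gamma_t$ and an ordinal $\operatorname{lev}t$, its *level*. The root $r$ has $\Gamma_r=\Gamma$ and level $0$. For each node $t$ and each $[\xi]\psi\in\Sigma\setminus\Gamma_t$ with $\xi\ge\operatorname{lev}t$, add one child $u$ of level $\xi$, with $\Gamma_u$ obtained from $\Gamma_t$ by (M1).

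Levels do not decrease along a branch. By (M2), no formula is used twice on a branch, so $T$ is finite. Write $s\prec t$ if $t$ is a proper descendant of $s$.

Starting from the leaves, define rank formulas
$$\rho_t=\bigwedge\{\langle\operatorname{lev}u\rangle\rho_u: u\text{ is a child of }t\},$$
where the empty conjunction is $\top$. By induction, $\rho_t\in\Gamma_t$. Put $\rho=\rho_r$.

**The labelling.** Fix an auxiliary linear order on $T$. We define $\ell(\alpha)\in T$ by recursion on $\alpha$, and write $X_t=\ell^{-1}\{t\}$.

A node $u\ne r$ is *refuted at $\alpha$* if $X_u$ is $(\operatorname{lev}u)$-null at $\alpha$. If $t$ has a child refuted at $\alpha$, let $m_\alpha(t)$ be the refuted child $u$ for which
$$\big(\operatorname{lev}u,\ \|X_u\|^{\operatorname{lev}u}_\alpha,\ u\big)$$
is lexicographically least. Start at $r$, apply $m_\alpha$ as long as it is defined, and let $\ell(\alpha)$ be the node reached. This depends only on $\ell{\restriction}\alpha$.

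*Claim 1. If $m_\alpha(t)=u$ and $\xi\ge\operatorname{lev}u$, then $m_\beta(t)=u$ for $\xi$-almost all $\beta<\alpha$.*

We may assume $\xi=\operatorname{lev}u$. The node $u$ is refuted at almost all $\beta$, since $d_\xi X_u$ is $\tau_\xi$-closed. A sibling $u'$ of level $\zeta<\xi$ is unrefuted at $\alpha$. It is therefore unrefuted on the $\tau_\xi$-neighbourhood $d_\zeta X_{u'}$ of $\alpha$. Comparisons with siblings of level $\xi$ are preserved almost everywhere by (N1) and (N2). Siblings of higher level never take priority over $u$. As $T$ is finite, the claim follows.

*Claim 2. If $r\ne u\preceq\ell(\alpha)$ and $\xi\ge\operatorname{lev}u$, then $u\prec\ell(\beta)$ for $\xi$-almost all $\beta<\alpha$.*

Apply Claim 1 to each step of the path from $r$ to $u$. This gives $u\preceq\ell(\beta)$ almost everywhere. Since $u$ is refuted at $\alpha$, we also have $\ell(\beta)\ne u$ almost everywhere.

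*Claim 3. If $t\prec\ell(\alpha)$, then $\rho_t$ is false at $\alpha$.*

Use induction on $\alpha$. Let $u$ be the child of $t$ with $u\preceq\ell(\alpha)$. By Claim 2 and the induction hypothesis, $\rho_u$ is false at $(\operatorname{lev}u)$-almost all $\beta<\alpha$. So the conjunct $\langle\operatorname{lev}u\rangle\rho_u$ of $\rho_t$ is false at $\alpha$.

Now suppose $\rho$ is true at $\alpha^*$. By Claim 3, $\ell(\alpha^*)=r$. Let $\alpha_0\le\alpha^*$ be least with $\ell(\alpha_0)=r$. For $\alpha\le\alpha_0$, the conclusion of Claim 2 then holds for $u=r$ as well. Make a variable $p$ true at $\alpha$ iff $p\in\Gamma_{\ell(\alpha)}$.

*Claim 4. For $\chi\in\Sigma$ and $\alpha\le\alpha_0$, the formula $\chi$ is true at $\alpha$ iff $\chi\in\Gamma_{\ell(\alpha)}$.*

Use induction on $\chi$. Only the case $\chi=[\xi]\psi$ needs an argument. Let $s$ be the last node of level at most $\xi$ on the path from $r$ to $\ell(\alpha)$. By (M2) and (M3), $\chi\in\Gamma_s$ iff $\chi\in\Gamma_{\ell(\alpha)}$. No child of $s$ of level at most $\xi$ is refuted at $\alpha$, since otherwise the path would continue to such a child.

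Suppose $\chi\notin\Gamma_s$. Then $s$ has a child $u$ of level $\xi$ with $\psi\notin\Gamma_u$. The set $X_u$ is $\xi$-positive at $\alpha$, and $\psi$ is false on $X_u\cap\alpha$ by induction. So $\chi$ is false at $\alpha$.

Suppose $\chi\in\Gamma_s$. For $\xi$-almost all $\beta<\alpha$ we have $s\prec\ell(\beta)$, by Claim 2. Also, as in Claim 1, for $\xi$-almost all $\beta<\alpha$ no child of $s$ of level below $\xi$ is refuted at $\beta$. For such $\beta$, the path from $s$ to $\ell(\beta)$ has at least one step, and all its steps have level at least $\xi$. By (M2), $\psi\in\Gamma_{\ell(\beta)}$, so $\psi$ is true at $\beta$. Hence $\chi$ is true at $\alpha$.

By Claim 4, $\varphi$ is true at $\alpha_0$. ∎

## 4. Norms at non-successor levels

**Proposition 4.1** (ZFC). *There is a $0$-norm, and there is a $\lambda$-norm for every limit ordinal $\lambda$.*

*Proof.* In both cases give positive sets the value $\infty$.

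If $A$ is $0$-null at $\alpha$, let $\|A\|_\alpha=\sup\{\gamma+1:\gamma\in A\cap\alpha\}$. Let $\alpha$ be a limit and $\delta<\alpha$. Each of the statements $\|B\|_\alpha=\delta$ and $\|B\|_\alpha>\delta$, if true, remains true with $\alpha$ replaced by any sufficiently large $\beta<\alpha$. This gives (N2).

If $A$ is $\lambda$-null at $\alpha$, let $\|A\|_\alpha$ be the least $\zeta<\lambda$ such that $\alpha\notin d_\zeta A$. This value is never a limit ordinal. For $\zeta<\lambda$, the sets
$$\begin{aligned}
\{\beta:\|B\|_\beta=0\}&=\mathrm{On}\setminus d_0B,\\
\{\beta:\|B\|_\beta=\zeta+1\}&=d_\zeta B\setminus d_{\zeta+1}B,\\
\{\beta:\|B\|_\beta>\zeta\}&=d_\zeta B
\end{aligned}$$
are all $\tau_\lambda$-open. This gives (N2). ∎

## 5. A norm for the club topology in L

We use the following results of Jensen ([Je]; [De, Chapter VI]). Definability allows parameters unless stated otherwise.

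- **(J1)** $J_\nu$ is transitive and rudimentarily closed, with ordinal height $\omega\nu$. The subsets of $J_\nu$ in $J_{\nu+1}$ are exactly those definable over $J_\nu$. Each $J_{\nu+1}$ is the union of an increasing $\omega$-sequence of its elements. Each $J_\nu$ is an initial segment of the canonical well-order $<_J$ of $L$, which is uniformly $\Sigma_1$ over these levels without parameters.
- **(J2)** (Condensation.) A $\Sigma_1$-elementary substructure of some $J_\nu$ is isomorphic to some $J_{\bar\nu}$.
- **(J3)** (Uniformization.) For $n\ge1$, every $\Sigma_n(J_\nu)$ relation is uniformized by a $\Sigma_n(J_\nu)$ partial function.
- **(J4)** (Global square.) In $L$ there are closed unbounded sets $C_\alpha\subseteq\alpha$, for singular limit ordinals $\alpha$, with $\operatorname{otp}C_\alpha<\alpha$, such that every limit point $\beta<\alpha$ of $C_\alpha$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$.

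Let $\delta_\alpha=\operatorname{otp}C_\alpha$, and let $e_\alpha:\delta_\alpha\to C_\alpha$ be the increasing enumeration. For limit $i<\delta_\alpha$ and $\beta=e_\alpha(i)$, we have
$$\delta_\beta=i\quad\text{and}\quad e_\beta=e_\alpha{\restriction}i. \tag{1}$$

Assume $V=L$ for the rest of this section.

A *singularizing map* for a limit ordinal $\alpha$ is a partial function from a finite Cartesian power $\mu^k$, where $\mu<\alpha$, onto a cofinal subset of $\alpha$. One exists iff $\alpha$ is singular. In that case let $\nu(\alpha)$ be the least $\nu$ with $\omega\nu\ge\alpha$ such that a singularizing map is definable over $J_\nu$. Put $N_\alpha=J_{\nu(\alpha)}$. For regular uncountable $\alpha$, put $N_\alpha=J_{\alpha^+}$, which contains every subset of $\alpha$.

**Lemma 5.1.** *Let $\alpha$ be singular of uncountable cofinality, and let $\mathcal B$ be a finite family of subsets of $\alpha$. For club many $\beta<\alpha$, the ordinal $\beta$ is singular and there is a $\Sigma_0$-elementary, $<_J$-preserving map $\pi:N_\beta\to N_\alpha$ with the following properties.*

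*(a) $\pi$ is the identity on $\beta$. Also $\beta\in N_\beta$ iff $\alpha\in N_\alpha$, and in that case $\pi(\beta)=\alpha$.*

*(b) Suppose $\alpha\in N_\alpha$ and $B\in\mathcal B$. Then $B\cap\beta\in N_\beta$ iff $B\in N_\alpha$, and in that case $\pi(B\cap\beta)=B$.*

*Proof.* Let $\nu=\nu(\alpha)$. First we observe that
$$\text{no singularizing map for }\alpha\text{ belongs to }J_\nu. \tag{2}$$
Indeed, such a map $g$ would belong to $J_{\eta+1}$ for some $\eta<\nu$. Then $\alpha\le\omega\eta+\omega$, and so $\alpha\le\omega\eta$ because $\operatorname{cf}\alpha>\omega$. Hence $g\subseteq J_\eta$, and $g$ is definable over $J_\eta$. This contradicts the minimality of $\nu$.

Let $n\ge0$ be least such that some singularizing map $f$ is $\Sigma_{n+1}(J_\nu)$. Fix $\mu<\alpha$ with $\operatorname{dom}f\subseteq\mu^k$. Fix a $\Pi_n$ formula $\psi$ and a parameter $p$ such that
$$f(\vec x)=y\iff J_\nu\models\exists z\,\psi(z,\vec x,y,p).$$

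**Step 1.** We find a family $\mathcal H$ of subsets of $J_\nu$, directed under inclusion, such that:

- (i) $H\cap\alpha$ is bounded in $\alpha$ for each $H\in\mathcal H$.
- (ii) For each $\gamma<\alpha$ and finite $q\subseteq J_\nu$, some member of $\mathcal H$ includes $\gamma\cup q$.
- (iii) If $X$ is the union of a nonempty directed subfamily, then $X\prec_{\Sigma_n}J_\nu$, and $X\prec_{\Sigma_1}J_{\nu'}$ for some $\nu'\le\nu$.

Suppose $n\ge1$. By (J3), fix a $\Sigma_n(J_\nu)$ partial Skolem function for each $\Sigma_n$ formula. Let $\mathcal H$ consist of the closures, under these functions, of the sets $\gamma\cup q$ in (ii). Directedness, (ii) and (iii) are immediate. For such a closure $H$, the set $H\cap\alpha$ is a countable union of ranges of $\Sigma_n(J_\nu)$ partial maps from finite powers of $\gamma$ into $\alpha$. Each range is bounded, by the minimality of $n$. Since $\operatorname{cf}\alpha>\omega$, (i) follows.

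Suppose $n=0$. Then $\nu$ is a limit. Otherwise write $J_\nu=\bigcup_mS_m$ as in (J1). Then $f$ is the union of the maps
$$\{(\vec x,y)\in S_m:\exists z\in S_m\ \psi(z,\vec x,y,p)\}\in J_\nu ,$$
and one of them has cofinal range, contrary to (2).

For $0<\eta<\nu$, $\gamma<\alpha$ and finite $q$ with $\gamma\cup q\subseteq J_\eta$, let $H(\eta,\gamma,q)\prec J_\eta$ be the set of elements definable in $J_\eta$ from members of $\gamma\cup q$. Let $\mathcal H$ consist of these sets. It satisfies (ii). It is directed, because $H(\eta,\gamma,q)\subseteq H(\eta',\gamma',q')$ whenever $\gamma\le\gamma'$ and $q\cup\{J_\eta\}\subseteq q'$. Condition (i) is trivial if $\omega\eta<\alpha$. Otherwise it follows as before, now from the minimality of $\nu$.

For (iii), let $\nu'$ be least with $X\subseteq J_{\nu'}$. Suppose a $\Sigma_1$ statement with parameters in $X$ has a witness in $J_{\eta+1}$, where $\eta<\nu'$. Some member of the subfamily contains the parameters and an element outside $J_\eta$. That member is elementary in a level which includes $J_{\eta+1}$, so it contains a witness. Thus $X\prec_{\Sigma_1}J_{\nu'}$, and consequently $X\prec_{\Sigma_0}J_\nu$.

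**Step 2.** Let $\theta$ be a large regular cardinal. Consider $Z\prec H_\theta$ containing $\alpha,J_\nu,\mathcal H,f,\mu,p$ and the members of $\mathcal B$, with
$$\beta=\sup(Z\cap\alpha)<\alpha .$$
These ordinals $\beta$ include a club: use a continuous chain of length $\operatorname{cf}\alpha$ of such models, each of size less than $\operatorname{cf}\alpha$, with suprema increasing to $\alpha$. We show that every such $\beta$ works.

Let $X=\bigcup(\mathcal H\cap Z)$. By elementarity, $\mathcal H\cap Z$ is directed. By (i) and (ii),
$$X\cap\alpha=\beta\quad\text{and}\quad Z\cap J_\nu\subseteq X.$$
By (iii) and (J2), there is an isomorphism $\pi:J_{\bar\nu}\to X$. It preserves $<_J$, is $\Sigma_n$-elementary into $J_\nu$, and is the identity on $\beta$. If $\alpha\in J_\nu$, then $\alpha\in X$ and $\pi(\beta)=\alpha$. Otherwise $\omega\nu=\alpha$ and $\omega\bar\nu=\beta$.

The formula $\exists z\,\psi(z,\vec x,y,\pi^{-1}(p))$ defines over $J_{\bar\nu}$ a subfunction of $f$ with values below $\beta$. Its range is cofinal in $\beta$, because for each $\gamma\in Z\cap\alpha$ there are $z,\vec x,y\in Z\cap J_\nu$ satisfying $\psi$ with $y>\gamma$. Since $\mu<\beta$, the ordinal $\beta$ is singular and $\nu(\beta)\le\bar\nu$.

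If $\nu(\beta)<\bar\nu$, then $J_{\bar\nu}$ contains $\beta$ and a singularizing map $g$ for $\beta$. Then $\pi(g)$ contradicts (2). So $J_{\bar\nu}=N_\beta$, and (a) holds.

**Step 3.** We prove (b). If $B\in J_\nu$, then $B\in X$ and $\pi^{-1}(B)=B\cap\beta$.

Conversely, suppose $B\cap\beta\in J_{\bar\nu}$, and put $b=\pi(B\cap\beta)$. Then $b\subseteq\alpha$ and $b\cap\beta=B\cap\beta$. Choose $H\in\mathcal H\cap Z$ containing $b$, and choose $\gamma\in Z\cap\alpha$ with $H\cap\alpha\subseteq\gamma$.

Since $H\prec_{\Sigma_0}J_\nu$, distinct subsets of $\alpha$ in $H$ differ below $\gamma$. So $b$ is the unique subset of $\alpha$ in $H$ that agrees with $B$ below $\gamma$. Hence $b\in Z$. Now $b$ and $B$ belong to $Z$ and agree on $Z\cap\alpha$, so $B=b\in J_\nu$. ∎

**Proposition 5.2** ($V=L$). *There is a $1$-norm.*

*Proof.* Let $\alpha>\omega$ be a limit. Call $A$ *early at $\alpha$* if $N_\alpha$ contains both $A\cap\alpha$ and a closed unbounded subset of $\alpha$ disjoint from $A$. In that case let $c_\alpha(A)$ be the $<_J$-least such closed unbounded set. Define recursively
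$$\|A\|_\alpha=\begin{cases}
(0,c_\alpha(A))&\text{if $A$ is early at $\alpha$,}\\
(1,\|e_\alpha^{-1}A\|_{\delta_\alpha})&\text{if $A$ is not early and $\alpha$ is singular,}\\
\infty&\text{if $A$ is not early and $\alpha$ is regular.}
\end{cases}$$
The order is lexicographic, using $<_J$ in the first case, and $(1,\infty)$ is identified with $\infty$. If $\alpha\le\omega$ or $\alpha$ is a successor, give all sets the same value $0<\infty$.

An early set is $1$-null. At a regular uncountable cardinal, every $1$-null set is early. So (N1) follows by induction, using Lemma 2.2.

We prove (N2) by induction on $\alpha$. We may assume that $\operatorname{cf}\alpha>\omega$, that $A,B\subseteq\alpha$, that $A$ is nonstationary, and that $\|A\|_\alpha\le\|B\|_\alpha$.

*Case 1: $\alpha$ is regular.* For club many $\beta<\alpha$ there is $X\prec J_{\alpha^+}$ with $\alpha,A,B\in X$ and $X\cap\alpha=\beta$. Let $\pi:J_\gamma\to X$ be the inverse of the collapse. By elementarity, $J_\gamma$ contains no singularizing map for $\beta$. So $\gamma\le\nu(\beta)$ if $\beta$ is singular, and in any case $\mathcal P(\beta)\cap J_\gamma\subseteq N_\beta$.

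It follows that $A$ is early at $\beta$ and $c_\beta(A)=\pi^{-1}(c_\alpha(A))$. If $B$ is nonstationary, the same holds for $B$, and the comparison is preserved. If $B$ is stationary, then no closed unbounded subset of $\beta$ in $J_\gamma$ avoids $B$. Then either $B$ is not early at $\beta$, or $c_\beta(B)\notin J_\gamma$. In both cases $\|A\|_\beta<\|B\|_\beta$.

*Case 2: $\alpha$ is singular.* Apply Lemma 5.1 to $A$, $B$, and whichever of $c_\alpha(A)$, $c_\alpha(B)$ are defined. Let $\beta$ and $\pi$ be as in that lemma.

If $\alpha\notin N_\alpha$, then $\beta\notin N_\beta$, and no set is early at either ordinal. Suppose $\alpha\in N_\alpha$. The statement "$c$ is closed and unbounded in $\alpha$ and disjoint from $A$" is $\Sigma_0$. So by (b), $A$ is early at $\alpha$ iff it is early at $\beta$. In that case $\pi(c_\beta(A))=c_\alpha(A)$, since $\pi$ preserves $<_J$ and has $c_\alpha(A)$ in its range. The same holds for $B$.

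So if either set is early at $\alpha$, the comparison is preserved on a club. If neither is early, then by (1), for club many $i<\delta_\alpha$,
$$\|A\|_{e_\alpha(i)}=(1,\|e_\alpha^{-1}A\|_i)\quad\text{and}\quad\|B\|_{e_\alpha(i)}=(1,\|e_\alpha^{-1}B\|_i).$$
Now apply the induction hypothesis at $\delta_\alpha<\alpha$. ∎

## 6. Norms at all levels in L

We state the first lemma in ZFC, because Section 8 uses it outside $L$.

**Lemma 6.1** (ZFC). *Every regular uncountable $\kappa$ has a $\tau_2$-open neighbourhood consisting of ordinals that are regular and uncountable in $L$.*

*Proof.* We find a stationary $E\subseteq\kappa$ for which $d_1E$ is as required. If some club of $\kappa$ avoids the $L$-singular limit ordinals, let $E$ be that club.

Otherwise, use the global square sequence of $L$. By Fodor's lemma, $\beta\mapsto\delta_\beta$ is constant on a stationary set $E$ of $L$-singular limit ordinals. Let $\alpha$ be $L$-singular of uncountable cofinality. By (1), at most one limit point of $C_\alpha$ below $\alpha$ lies in $E$. So $\alpha\notin d_1E$. ∎

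**Proposition 6.2** ($V=L$). *For every ordinal $\xi$:*

*$(a)_\xi$ There is a $\xi$-norm.*

*$(b)_\xi$ Let $\kappa$ be regular and uncountable, and let $S_i$, for $i<\kappa$, be $\xi$-positive at $\kappa$. Then $(\xi+1)$-almost all $\beta<\kappa$ belong to $\bigcap_{i<\beta}d_\xi S_i$.*

The normality statement in Step 1 below is known from the analysis of indescribability in $L$ [Ba, BW]. Norms give a short direct proof of it.

*Proof.* We already have $(a)_\xi$ when $\xi$ is $0$, $1$ or a limit. Statement $(b)_0$ follows from the normality of the club filter. Steps 2 and 3 below complete an induction on $\xi$.

**Step 1. If $(b)_\xi$ holds, then the $(\xi+1)$-null ideal at each regular uncountable $\kappa$ is closed under diagonal unions.**

We may assume that the ideal is proper. Let $A_i$, for $i<\kappa$, be null, and choose a $\xi$-witness for each by Lemma 2.1. List all entries of these witnesses in one $\kappa$-sequence. For club many $\beta$, the entries of the witnesses for the $A_i$ with $i<\beta$ are listed before stage $\beta$. By $(b)_\xi$, for almost all such $\beta$ these entries are $\xi$-positive at $\beta$. Then $\beta\notin\bigcup_{i<\beta}A_i$.

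**Step 2. If $\xi\ge1$, then $(b)_\xi$ implies $(a)_{\xi+1}$.**

Define $\|A\|_\alpha$ by recursion on $\alpha$.

- If $\alpha$ is a singular limit, let $\|A\|_\alpha=\|e_\alpha^{-1}A\|_{\delta_\alpha}$.
- If $\alpha$ is regular and $\alpha\in D^1_\xi$, let $\|A\|_\alpha$ be the $<_J$-least $\xi$-witness for $A$ at $\alpha$, or $\infty$ if there is none. Tuples are ordered by $<_J$.
- Otherwise, let $\|A\|_\alpha=0<\infty$.

Condition (N1) follows from Lemmas 2.1 and 2.2. We prove (N2) by induction on $\alpha$. In this step, "almost all" refers to level $\xi+1$.

If $\alpha$ is a singular limit, then (1) gives $\|A\|_{e_\alpha(i)}=\|e_\alpha^{-1}A\|_i$ for all limit $i<\delta_\alpha$ and all $A$. Almost all $i<\delta_\alpha$ are limits. So (N2) passes from $\delta_\alpha$ to $\alpha$ by Lemma 2.2.

It remains to treat a regular $\kappa\in D^1_{\xi+1}$. Since $\xi+1\ge2$, Lemma 6.1 shows that almost all $\beta<\kappa$ are regular. Almost all also lie in $D^1_\xi$. So the norm at almost all $\beta$ is given by the second clause.

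For a tuple $w$ on $\kappa$, let $w|\beta$ be the result of intersecting each entry with $\beta$. Enumerate the tuples $v\le_Jw$ on $\kappa$ as $\langle v_j:j<\kappa\rangle$, allowing repetitions. For club many $\beta$ there is $X\prec J_{\kappa^+}$ containing $\kappa$, $w$ and this enumeration, with $X\cap\kappa=\beta$. The collapse of $X$ is an initial segment of $<_J$, and the collapsing map sends each tuple $v$ to $v|\beta$. Hence, for club many $\beta$,
$$\{u:u\text{ is a tuple on }\beta,\ u<_Jw|\beta\}=\{v_j|\beta:j<\beta,\ v_j<_Jw\}. \tag{3}$$

We claim that, for every $B$,
$$w\le\|B\|_\kappa\ \Longrightarrow\ w|\beta\le\|B\|_\beta\ \text{ for almost all }\beta<\kappa. \tag{4}$$
Suppose the conclusion fails. By (3) and Step 1, there are a single $v<_Jw$ and a $(\xi+1)$-positive set $P\subseteq\kappa$ such that $v|\beta$ is a $\xi$-witness for $B$ at each $\beta\in P$. For each entry $S$ of $v$,
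$$\kappa\in d_{\xi+1}P\subseteq d_\xi d_\xi S\subseteq d_\xi S .$$
Since $P$ is unbounded, no point of $B\cap\kappa$ lies in all of these sets $d_\xi S$. So $v$ is a $\xi$-witness for $B$ at $\kappa$, and $\|B\|_\kappa<w$. This proves (4).

If $w$ is a $\xi$-witness for $B$ at $\kappa$, then $w|\beta$ is one at almost all $\beta$. Together with (4), this shows that $\|B\|_\kappa=w$ implies $\|B\|_\beta=w|\beta$ almost everywhere. The equality clause of (N2) follows.

Finally, suppose $\|A\|_\kappa=w<\|B\|_\kappa$. Choose a tuple $w'$ on $\kappa$ with $w<_Jw'\le\|B\|_\kappa$. Applying (3) and (4) to $w'$, we get
$$\|A\|_\beta=w|\beta<_Jw'|\beta\le\|B\|_\beta$$
for almost all $\beta$.

**Step 3. If $\xi\ge1$, then $(a)_\xi$ and the statements $(b)_\zeta$ for $\zeta<\xi$ imply $(b)_\xi$.**

Fix a $\xi$-norm. If $\xi$ is a limit, use the one from Proposition 4.1. In the manner of a Rosser sentence, define $E\subseteq\kappa$ recursively by
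$$\beta\in E\iff\|E\cap\beta\|_\beta<\|S_i\|_\beta\ \text{ for all }i<\beta .$$

Suppose $E$ is $\xi$-null at $\kappa$. We show that $\xi$-almost all $\beta<\kappa$ then lie in $E$.

- If $\xi$ is a successor, apply (N2) to each inequality $\|E\|_\kappa<\|S_i\|_\kappa=\infty$, and use Step 1.
- If $\xi$ is a limit, let $\zeta=\|E\|_\kappa<\xi$. Almost all $\beta$ satisfy $\|E\|_\beta=\zeta$. By $(b)_\zeta$, almost all $\beta$ satisfy $\|S_i\|_\beta>\zeta$ for all $i<\beta$.

So both $E$ and its complement are $\xi$-null at $\kappa$. This is impossible, since $S_0$ is positive. Hence $d_\xi E$ is a $\tau_{\xi+1}$-neighbourhood of $\kappa$.

Let $\alpha\in d_\xi E\cap\kappa$ and $i<\alpha$. If $S_i$ were $\xi$-null at $\alpha$, then $\|S_i\|_\alpha<\|E\|_\alpha=\infty$. By (N2), $\xi$-almost all $\beta<\alpha$ would satisfy $\beta>i$ and $\|S_i\|_\beta<\|E\|_\beta$, and so would lie outside $E$. This contradicts $\alpha\in d_\xi E$. Thus $\alpha\in\bigcap_{i<\alpha}d_\xi S_i$, which proves $(b)_\xi$. ∎

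## 7. Proofs of Theorem A and its corollaries

**Proof of Theorem A.** The stated provability condition implies validity, by soundness.

Suppose the condition fails for $\varphi$. Then some maximal consistent set $\Gamma$ contains $\neg\varphi$ and the negation of every rank formula that is false throughout $\Omega$. By Proposition 4.1 or 6.2, norms exist at all levels in $I$. Apply Theorem 3.2 to $\neg\varphi$. The resulting rank formula belongs to $\Gamma$, so it is true somewhere in $\Omega$. Hence $\neg\varphi$ is satisfiable in $\Omega$.

For the last assertion, consider a rank formula of modal depth at most $n$ whose modalities are at most $\xi$. By induction on the formula, it is true throughout $D^n_\xi$. So if all the sets $D^n_\xi$ with $\xi\in I$ meet $\Omega$, there are no additional axioms.

Conversely, if $D^n_\xi\cap\Omega=\emptyset$, then $\neg\langle\xi\rangle^n\top$ is valid in $\Omega$. This formula is not a theorem of $\mathbf{GLP}_I$. A proof would use finitely many modalities, and renaming them would give $\mathbf{GLP}\vdash[m]^n\bot$ for some $m$. That contradicts the arithmetical soundness of $\mathbf{GLP}$ (see [Be2]). ∎

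For the corollaries we need one observation:
$$\kappa\in D^1_{\xi+1}\ \Longrightarrow\ D^n_\xi\cap\kappa\ne\emptyset\ \text{ for all }n. \tag{5}$$
Indeed, if such a $\kappa$ lies in $d_\xi A$, then $d_\xi A$ is a $\tau_{\xi+1}$-neighbourhood of $\kappa$. So $\kappa\in d_{\xi+1}d_\xi A\subseteq d_\xi d_\xi A$. By induction, $\kappa\in D^{n+1}_\xi$ for every $n$.

**Proof of Corollary B.** By Theorem A, items 1 and 2 both say that $D^n_\xi$ meets $\Omega$ for all $\xi<\Lambda$ and all $n$. By (5), this is equivalent to item 3. Item 4 implies item 3 by Fact 2.3.

For the converse, note that every $\alpha$ is $\tau_{\alpha+1}$-isolated. Indeed, by induction all $\beta<\alpha$ are $\tau_\alpha$-isolated. So either $\alpha$ is $\tau_\alpha$-isolated, or $\{\alpha\}=d_\alpha(\alpha)$.

Now assume item 3, let $0<\xi<\Lambda$, and let $\kappa=\min D^1_{\xi+1}<\Omega$. Then $\xi<\kappa$ by the preceding remark. By Lemma 2.2, $\kappa$ is regular and uncountable. By Fact 2.3, it is $\Pi^1_\xi$-indescribable. ∎

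**Proof of Corollary C.** The second assertion follows from Fact 2.3, (5) and Theorem A.

For the first, let $\mathcal U$ be a normal measure on $\kappa$. Its ultrapower contains $V_{\kappa+1}$, so it computes the relation $\kappa\in d_\xi A$ correctly for $A\subseteq\kappa$ and $\xi<\kappa$. Hence $\kappa\in d_\xi A$ implies $d_\xi A\cap\kappa\in\mathcal U$. So every $\tau_\kappa$-neighbourhood of $\kappa$ includes a set in $\mathcal U$, and $\kappa\in D^1_{\xi+1}$ for all $\xi<\kappa$. Apply (5) and Theorem A. ∎

## 8. The strength of completeness for the Mahlo topology

We work in ZFC. Notions without a superscript are computed in $V$. The next lemma adapts Magidor's argument [Ma] that simultaneous stationary reflection yields weak compactness in $L$. We need it also at ordinals that are singular in $V$.

**Lemma 8.1.** *Suppose that, in $L$, $\alpha$ is regular and uncountable and $S\subseteq\alpha$ is stationary. Then*
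$$U=\{\beta<\alpha: L\models\text{“}\beta\text{ is regular and uncountable, and }S\cap\beta\text{ is nonstationary”}\}$$
*is $2$-null at $\alpha$ in $V$.*

*Proof.* Call $\beta<\alpha$ *good* if some $L_\gamma\models\mathrm{ZF}^-$ contains $\beta$ and $S\cap\beta$ and satisfies the quoted statement. Let $M_\beta$ be the least such level. Let $T_\beta$ be its theory, with a constant $\dot b$ for $\beta$, a constant $\dot S$ for $S\cap\beta$, and a constant $c_i$ for each $i<\beta$.

Every $\beta\in U$ is good. Moreover,
$$\text{if }\beta\in U,\text{ then club many }\bar\beta<\beta\text{ are good and satisfy }T_{\bar\beta}\subseteq T_\beta. \tag{6}$$
To see this, work in $L$. For club many $\bar\beta$ there is $X\prec M_\beta$ containing $\beta$ and $S\cap\beta$, with $X\cap\beta=\bar\beta$. The collapse of $X$ is $M_{\bar\beta}$, because the minimality of the level is a first-order property.

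Suppose $U$ is $2$-positive at $\alpha$. Then $\operatorname{cf}\alpha>\omega$, and the good ordinals form a stationary set. For a sentence $\sigma$ in the language with $\dot b$, $\dot S$ and all $c_i$ for $i<\alpha$, let
$$G_\sigma=\{\beta<\alpha:\beta\text{ is good and }\sigma\in T_\beta\}.$$
At least one of $G_\sigma$ and $G_{\neg\sigma}$ is stationary. If both were, they would reflect at a common $\beta\in U$, contrary to (6).

So $T=\{\sigma:G_\sigma\text{ is stationary}\}$ is complete. Each $\sigma\in T$ belongs to $T_\beta$ for all good $\beta$ in some club. Since $\operatorname{cf}\alpha>\omega$, every countable subset of $T$ is contained in some $T_\beta$.

Thus $T$ is consistent. It includes $\mathrm{ZF}^-+V{=}L$, so it has definable Skolem functions. Its model of closed Skolem terms is well-founded, since a descending sequence would be described by a countable subset of $T$. The transitive collapse of this model is therefore some $L_\gamma$.

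We claim that if $t$ is a closed term and $(t\in\dot b)\in T$, then $(t=c_j)\in T$ for some $j<\alpha$. Fix a club $C\subseteq\alpha$ of order type $\operatorname{cf}\alpha$. The set $U\cap d_1C$ is $2$-positive at $\alpha$, so $U\cap d_1C\cap G_{t\in\dot b}$ is stationary. For each $\beta$ in it, there is $j<\beta$ with $(t=c_j)\in T_\beta$. By (6), there is a good $\bar\beta\in C\cap\beta$ with $(t=c_j)\in T_{\bar\beta}$.

By Fodor's lemma, applied along the enumeration of $C$, one $\bar\beta$ serves for stationarily many $\beta$. This $\bar\beta$ determines $j$, which proves the claim.

It follows that $L_\gamma$ interprets $c_i$ as $i$, $\dot b$ as $\alpha$, and $\dot S$ as $S$. So $L_\gamma$ contains a club of $\alpha$ disjoint from $S$, a contradiction. ∎

**Lemma 8.2.** *If $n\ge1$ and $\kappa=\min D^n_2$, then $\kappa\in(D^n_2)^L$.*

*Proof.* By Lemma 2.2, $\kappa$ is regular and uncountable. Let $O$ be the neighbourhood given by Lemma 6.1. We show by induction on $m$ that $O\cap D^m_2\subseteq(D^m_2)^L$. The case $m=0$ is trivial.

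Let $\alpha\in O\cap D^{m+1}_2$. Since $O$ is open, the induction hypothesis shows that
$$A=(W_0\cap D^m_2)^L\cap\alpha$$
is $2$-positive at $\alpha$ in $V$. By Lemma 8.1, any finitely many sets that are stationary in $\alpha$ in $L$ reflect, in $L$, at a common point of $A$. By Lemma 2.1 applied in $L$, we get $\alpha\in(d_2A)^L\subseteq(D_2^{m+1})^L$. ∎

**Proof of Theorem D.** Let $(*)$ be the statement that $D^n_2\ne\emptyset$ for all $n$.

Statements 1 and 2 imply $(*)$, because $\neg\langle2\rangle^n\top$ is unprovable. Statement 3 implies $(*)$, because $W_n\subseteq D^n_2$ by Fact 2.3 and induction. By Lemma 8.2, if $(*)$ holds, then it holds in $L$.

Now work in $L$ and assume $(*)$. Since $D^n_2\subseteq D^n_1\subseteq D^n_0$, Theorem A gives statements 1 and 2. By Lemma 6.1, $W_0$ is $\tau_2$-open. So Fact 2.3 and induction give $W_0\cap D^n_2\subseteq W_n$. By Lemma 2.2, $\min D^n_2\in W_n$ for $n\ge1$. This gives statement 3. ∎
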